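\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\tf}{\tilde\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bq}{\mathbf q}
\newcommand{\sn}[1]{\langle #1\rangle}

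\title{Sharp Stability and Uniqueness of Attached Transonic Shocks\\ in Steady Potential Flow past Multidimensional Wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a plane transonic shock attached to a wedge in $\R^n$, $n\ge3$, is structurally stable in steady potential flow if and only if it is a weak shock. For weak shocks, the perturbation only has to be small in a dilation-invariant norm: the edge may be merely Lipschitz, no slope has to converge at infinity, and no derivative is lost. The power weight in this norm, the admissible size of the perturbation near detachment, and the range of H\"older exponents of the velocity at the edge (up to its endpoint) are optimal. The solution is unique among all attached shock solutions, not assumed small or subsonic, whose mean velocity at infinity lies strictly between the strong-shock and sonic values. For strong shocks we prove rigidity: a nearby solution over a flat face in a uniform stream forces the edge to be straight.
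\end{abstract}

\section{Introduction}

This paper determines which plane transonic shocks attached to a multidimensional wedge persist when the wedge and the incoming flow are perturbed. Below the detachment angle, a uniform supersonic stream admits two attached plane shocks, a weak one and a strong one. Whether stability selects the weak one is a question that goes back to Prandtl \cite{P} and Courant--Friedrichs \cite[\S123]{CoF}.

In two dimensions, both transonic shocks are stable in suitable classes; see Chen--Chen--Feldman \cite{CCF} and the references there. Planar uniqueness theorems are due to Fang--Liu--Yuan \cite{FLY} and Fang--Xiang \cite{FX}. In higher dimensions, Chen--Fang \cite{CF} proved the stability of the weak shock when the edge is not moved. Chen--Chen--Xiang \cite{CCX} then allowed the edge to move in $\R^3$; theirs is the strongest result known to us. It requires a bounded $C^{2,\alpha}$ edge, and weighted $C^{3,\alpha}$ perturbations of the face and the incoming potential whose gradients decay at a power rate. It gives a solution with one derivative less, for some unspecified exponents, which is unique among the solutions obeying the same smallness estimate. For the strong shock, Li--Xu--Yin \cite{LXY} considered a thin wedge, a high incoming speed, and periodic perturbations of the incoming flow. They showed that attachment at a single point already determines the solution, so that the problem is overdetermined; their Remark 1.2 leaves open the verification that attachment actually fails.

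We improve the theorem of \cite{CCX} in four respects.
\begin{enumerate}
\item The perturbation only has to be small in a dilation-invariant norm, in any dimension $n\geq3$. This admits Lipschitz and unbounded edges, such as that of a delta wing, and slopes with no limit at the edge or at infinity. No derivative is lost.
\item The exponents and the smallness threshold are made explicit, and examples show that they cannot be improved. In particular, smallness of the slope alone is not enough.
\item Uniqueness holds with no smallness or subsonicity assumption on the competing solution. Only a far-field condition is imposed, which is needed to exclude the strong shock.
\item The converse holds: every strong shock and every critical shock is destroyed by arbitrarily small, smooth, compactly supported perturbations of the wedge.
\end{enumerate}

For existence, we combine the partial hodograph map of \cite{CF} with the edge condition and the angular barriers of \cite{CCX}. The critical exponent $\lambda$ below is the one that bounds the admissible weights in the linear theory of \cite{CF}. Uniqueness is separated from existence, which removes the loss of a derivative. It is proved in the physical variables, with barriers whose slope varies slowly with the logarithm of the distance, so that they can travel along a whole interval of states. Comparison at a point of the shock, and corner subsolutions for strong shocks, were used by Elling \cite{E1} for planar self-similar reflection, and we borrow both ideas.

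We do not treat the full Euler system or a sonic downstream state. For recent planar results on sonic shocks and on detached shocks, see Lai \cite{Lai} and Elling \cite{E2}.

The results are stated in \S2. In \S3 we pass to a fixed domain and set up the iteration, and \S4 contains the linear theory. Existence is proved in \S5, uniqueness in \S6, and instability and optimality in \S7.

\section{Mathematical Formulation and Main Theorems}

\subsection{Wedge Surfaces and the Potential Flow Equation}
Write $x=(x_1,x_2,x')\in\R^n$ with $n\ge3$. Given a Lipschitz function $e$ on $\R^{n-2}$, set
\[
d=x_1-e(x'),\qquad \cD=\{(x_1,x'):d>0\}.
\]
Given a Lipschitz function $w$ on $\overline\cD$, the face and the edge of the wedge are
\[
\cW=\{x_2=w,\ d>0\},\qquad \cE=\{x_2=w,\ d=0\}.
\]
The vector $\bn=(-w_{x_1},1,-D_{x'}w)$ is normal to $\cW$. We denote by $\hat x$ the point of $\cE$ with the same $x'$ as $x$.

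Let $\gamma>1$ and $\rho(q^2)=(1-\frac{\gamma-1}2q^2)^{1/(\gamma-1)}$; all speeds are understood to satisfy $\rho>0$. The equation $\operatorname{div}(\rho(|D\vf|^2)D\vf)=0$ for the velocity potential reads
\begin{equation}\label{pde}
A(D\vf):D^2\vf=0,\qquad A(P)=\big(1-\tfrac{\gamma-1}2|P|^2\big)I-P\otimes P .
\end{equation}
The matrix $A(P)$ is positive definite exactly when $P$ is subsonic, that is, $|P|<c_*:=\sqrt{2/(\gamma+1)}$. Set
\[
H(U,P)=\big(\rho(|U|^2)U-\rho(|P|^2)P\big)\cdot(U-P).
\]

\subsection{Plane Shock Solutions}
\begin{defn}
A \emph{background} is a pair $U^-=(u^-,-b,U')$, $U^+=(u^+,0,U')$ with
\[
0<u^+<u^-,\qquad b>0,\qquad |U^+|<c_*<|U^-|,\qquad H(U^-,U^+)=0 .
\]
Let $\mu=D_PH(U^-,U^+)$. The background is \emph{weak}, \emph{critical}, or \emph{strong} according as $\mu_1>0$, $\mu_1=0$, or $\mu_1<0$.
\end{defn}
This is the usual classification on the shock polar; see \cite[Proposition 5.2]{CCX}. Put $\vf_0^\pm=U^\pm\cdot x$, $a=u^--u^+$, and $\sigma=a/b$. The plane shock is $\{x_2=\sigma x_1\}$. With $A_0=A(U^+)$ and $m=((A_0)_{11}/(A_0)_{22})^{1/2}$, define
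\begin{equation}\label{lambda}
\omega=\arctan(m\sigma),\qquad \lambda=1+\frac1\omega\arctan\frac{\mu_1}{m\mu_2}.
\end{equation}
Lemma \ref{polar} shows that $\mu_2>0$, so the background is weak if and only if $\lambda>1$. We also set
\[
F(p)=H\big(U^-,(p,0,U')\big),\qquad p_*=(c_*^2-|U'|^2)^{1/2}.
\]
For a weak background, we write $\kappa=\mu_1=F'(u^+)$, and $u_{\rm s}\in(0,u^+)$ for the other zero of $F$ in $[0,p_*]$. It gives the strong shock on the same wedge.

Fix $\alpha\in(0,1)$, a compact set $\cK$ of backgrounds, and a number $\Lambda>\max_\cK\sigma$. Unless stated otherwise, positive constants $c,C$ depend only on $(n,\gamma,\alpha,\cK,\Lambda)$. In particular, they are uniform as $\kappa\to0$.

\subsection{Free Boundary Problem and the Main Theorems}
The incoming potential $\vf^-$ is given on the closure of
\[
\cG=\{d>0,\ 0<x_2-w<\Lambda d\}.
\]
Only its values at the shock matter, so we do not require it to solve \eqref{pde}. We always assume that $w$ and $\vf^-$ are locally $C^{2,\alpha}$ away from the edge, and that $|De|$, $|Dw|$, and $|D\vf^--U^-|$ are small.

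\begin{prob}\label{prob}
Find an open set $\Omega\subset\cG$ and $\vf^+\in C^2(\Omega)\cap C^1(\overline\Omega\setminus\cE)\cap C(\overline\Omega)$ such that:
\begin{enumerate}
\item $\partial\Omega$ is the disjoint union of $\cE$, $\cW$, and a $C^1$ hypersurface $\cS$ that has $\Omega$ on one side and satisfies $\overline\cS=\cS\cup\cE$;
\item $\vf^+$ solves \eqref{pde} in $\Omega$, and $D\vf^+\cdot\bn=0$ on $\cW$;
\item on $\cS$, with $\nu$ the unit normal pointing into $\Omega$,
\[
\vf^+=\vf^-,\qquad H(D\vf^-,D\vf^+)=0,\qquad D\vf^-\cdot\nu>D\vf^+\cdot\nu>0 .
\]
\end{enumerate}
\end{prob}
Condition 3 consists of the Rankine--Hugoniot and entropy conditions. A solution is called \emph{$\delta$-close} if $\cS$ is a graph $x_2=s(x_1,x')$ over $\cD$, $\vf^+\in C^{2,\alpha}_{\rm loc}(\overline\Omega\setminus\cE)$, and $|D\vf^+-U^+|\le\delta$. Since $\nu$ is parallel to $D\vf^--D\vf^+$, the slope $Ds$ is then close to $(\sigma,0)$ when $\delta$ is small.

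For a function on $\cD$, $\cG$, or $\Omega$, define
\[
\|f\|_{k;l}=\sum_{j\le k}\sup d^{\,j-l}|D^jf|+\sup_{x\ne z}\min\{d(x),d(z)\}^{k+\alpha-l}\frac{|D^kf(x)-D^kf(z)|}{|x-z|^\alpha}.
\]
For $0<l\le1$, let $\sn f_l=\|Df\|_{1;l-1}$, and let $[e]_l$ be the $C^{0,l}$ seminorm of $e$. For $1<l<2$, let $\sn f_l=\|D^2f\|_{0;l-2}$ and $[e]_l=[De]_{l-1}$. The perturbation is measured by
\[
\ve_l=[e]_l+\sn w_l+\sn{\vf^--\vf_0^-}_l,\qquad \ve=\ve_1 .
\]
The number $\ve$ is invariant under dilations. For $l<1$, $\ve_l$ measures decay at infinity, and for $l>1$ it measures $C^{1,l-1}$ regularity at the edge.

\begin{thm}[Main Theorem]\label{main}
Let the background be weak.
\begin{enumerate}
\item[\rm(i)] If $\ve\le c\kappa^2$, then Problem \ref{prob} has a $(C\ve/\kappa)$-close solution with
\begin{equation}\label{est1}
\sn{\vf^+-\vf_0^+}_1+\sn{s-\sigma x_1}_1\le C\ve/\kappa .
\end{equation}
\item[\rm(ii)] For every $l\in(0,\min\{\lambda,2\})$, there are $c(l),C(l)>0$, depending also on the background, such that for $\ve\le c(l)$ this solution satisfies
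\[
\sn{\vf^+-\vf_0^+}_l+\sn{s-\sigma x_1}_l\le C(l)\,\ve_l .
\]
\item[\rm(iii)] Let $I\subset(u_{\rm s},p_*)$ be a compact interval containing $u^+$, and let $\kappa_I=\min_{p\in I}F(p)/(p-u^+)\in(0,\kappa]$. Suppose that $\ve\le c_I\kappa_I^2$, where $c_I>0$ depends in addition only on a lower bound for $p_*-\max I$. Then every solution $(\tilde\Omega,\tf)$ of Problem \ref{prob} with
\begin{equation}\label{far}
\operatorname{dist}\big(\tf(x)-\tf(\hat x),\ d(x)I\big)=o(|x|)\qquad\text{as }|x|\to\infty\text{ in }\tilde\Omega
\end{equation}
coincides with the solution in {\rm(i)}. In particular, for some $c'>0$, the solution in {\rm(i)} is the only $c'\kappa$-close solution.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $n=3$ and let the background be weak. Then \cite[Theorem 2.1]{CCX} holds for all $\alpha\in(0,\min\{1,\lambda-1\})$ and all $\beta\in(0,1]$. Moreover, its smallness hypothesis may be replaced by the smallness of the right-hand side of its estimate, which is
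\[
N_0=\|\vf^--\vf_0^-\|_{2,\alpha;(-\beta)}^{(-1-\alpha)}+\|e\|_{1,\alpha}+\|w\|_{2,\alpha;(-\beta)}^{(-1-\alpha)}
\]
in the notation of that paper.
\end{cor}

\begin{thm}[Strong and Critical Shocks]\label{inst}
Let $\vf^-=\vf_0^-$.
\begin{enumerate}
\item[\rm(i)] For every strong background, there is $\delta>0$ such that, if $w=0$ and a $\delta$-close solution exists, then $e$ is affine.
\item[\rm(ii)] There are $\delta_0,\eta_0,C>0$ such that the following holds for every background in $\cK$. If $e=0$, and $w=\eta x_1$ for $|(x_1,x')|<2$ with $C\mu_1^2<\eta\le\eta_0$, then there is no $\delta_0$-close solution.
\end{enumerate}
\end{thm}

\begin{thm}[Optimality]\label{opt}
Let the background be weak and $\vf^-=\vf_0^-$.
\begin{enumerate}
\item[\rm(i)] Suppose that $\lambda<2$ and $w=0$. Let $e\in C_c^\infty$ have small Lipschitz constant, with $e\ge0$, $e(0)=0$, and $e\not\equiv0$. Then, for every $l\in(\lambda,2]$, the velocity given by Theorem \ref{main} fails to be $C^{0,l-1}$ near the origin.
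\item[\rm(ii)] Let $e=0$. There is $\delta>0$ such that, for every $\eta>0$, some $w\in C_c^\infty(\cD)$ with $|Dw|\le\eta$ admits no $\delta$-close solution.
\end{enumerate}
\end{thm}

\begin{rem}
By Theorems \ref{main} and \ref{inst}, a plane transonic shock survives all small, smooth, compactly supported perturbations if and only if it is weak. Theorem \ref{inst}(ii), with $w$ equal to $\eta x_1$ times a cutoff, also shows that the threshold $\kappa^2$ has the optimal order as $\kappa\to0$.
\end{rem}

\begin{rem}
Replace $w$ in Theorem \ref{opt}(ii) by $Rw(\cdot/R)$. There is still no $\delta$-close solution, while $\sup(1+d)^{j-\beta}|D^jw|\to0$ as $R\to\infty$ for all $j\ge0$ and $\beta>1$. Hence the power weight in $\ve$ cannot be relaxed. Theorem \ref{opt}(i) shows that the range of $l$ is optimal at its upper end, except possibly for $l=\lambda$, which we leave open. Finally, $I$ cannot reach $u_{\rm s}$, because the plane strong shock satisfies $\tf(x)-\tf(\hat x)=u_{\rm s}d$ and is a solution once $\Lambda$ exceeds its slope.
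\end{rem}

\begin{rem}
If the data are homogeneous of degree one, then so is the solution, by uniqueness. For example, $e=\eta|x'|$, $w=0$, and $\vf^-=\vf_0^-$ give a conical flow past a delta wing, with an attached shock and subsonic flow behind it.
\end{rem}

\section{Mathematical Reformulation}

\subsection{Background Solutions}
\begin{lem}\label{polar}
Every background satisfies $\mu_2>0$, $\sigma\mu_1<\mu_2$, and $|\lambda\omega|<\frac\pi2$. Moreover, $F''>0$ on $[0,\min\{p_*,u^-\})$. If the background is weak, then $F$ has exactly one zero $u_{\rm s}\neq u^+$ in $[0,p_*]$, this zero lies in $(0,u^+)$, and $F(p)/(p-u^+)>0$ on $(u_{\rm s},p_*]$.
\end{lem}
\begin{proof}
Let $\rho^\pm=\rho(|U^\pm|^2)$ and $N=U^--U^+=(a,-b,0)$. Differentiation gives
\[
\mu=-\rho^+A_0N/(A_0)_{22}-(\rho^-U^--\rho^+U^+).
\]
Thus $\mu_2=(\rho^++\rho^-)b>0$. Since $H(U^-,U^+)=0$ and $A_0>0$, we have $\mu\cdot N<0$, that is, $\sigma\mu_1<\mu_2$. Hence $\arctan(\mu_1/(m\mu_2))<\frac\pi2-\omega$, and the bound on $\lambda\omega$ follows.

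Next, $F(p)=(\rho^-u^--f(p))(u^--p)+\rho^-b^2$ with $f(p)=p\rho(p^2+|U'|^2)$. The derivative $f'=\rho\,(1-p^2/\rho^{\gamma-1})$ is positive and decreasing on $[0,p_*)$. Therefore $F''=2f'-(u^--p)f''>0$ on the stated interval. Also $F(0)>0$. If $u^-\le p\le p_*$, then $f(p)>\rho^-u^-$, so $F(p)>0$. The last assertion now follows from strict convexity.
\end{proof}

\subsection{Coordinate Transformation}
Let $\Pi=\{0<y_2<\sigma y_1\}$, with faces $\Gamma_1\subset\{y_2=0\}$ and $\Gamma_2\subset\{y_2=\sigma y_1\}$, and edge $\cE_0$. On $\Pi$ and its faces, the norms are defined with $d=y_1$. For a function $g$ on $\R^{n-2}$, set
\[
g^\sharp(y)=\int g(y'+y_1\zeta)\xi(\zeta)\,{\rm d}\zeta,
\]
where $\xi$ is an even mollifier. Then $g^\sharp=g$ on $\cE_0$, and $\sn{g^\sharp}_l\le C[g]_l$ for $0<l<2$.

Let $v\in C(\overline\Pi)$ satisfy $v=e$ on $\cE_0$, and suppose that $\sn v_1$ and $\ve$ are small. Define
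\begin{equation}\label{hodo}
X(y)=\big(y_1+v,\ y_2+w(y_1+v,y'),\ y'\big),\qquad \vf^+(X(y))=\vf^-(X(y))-N\cdot y .
\end{equation}
The map $X-{\rm id}$ has a small Lipschitz constant, and $d\circ X/y_1$ is close to $1$. Hence $X$ is a bi-Lipschitz map of $\Pi$ onto a domain $\Omega\subset\cG$, and composition with $X$ preserves our norms up to constants. It maps $\cE_0$ onto $\cE$, $\Gamma_1$ onto $\cW$, and $\Gamma_2$ onto a graph $\cS$ over $\cD$ on which $\vf^+=\vf^-$. Put
\[
z=(Dw,D\vf^--U^-)\circ X,\qquad z'=(D^2w,D^2\vf^-)\circ X .
\]
Then $D\vf^+\circ X=D\vf^-\circ X-(DX)^{-\top}N=Q(Dv,z)$, where $Q$ is smooth near $(0,0)$ and
\[
Q(p,0)=U^++\frac{a\,p}{1+p_1}.
\]
We differentiate this identity and divide \eqref{pde} by $a$. With $G_1=-a^{-1}Q\cdot\bn$ and $G_2=a^{-1}H(D\vf^-,Q)$, the equation and the boundary conditions become
\begin{equation}\label{fixed}
\cA(Dv,z):D^2v=\mathcal C(Dv,z)\cdot z'\ \text{ in }\Pi,\qquad G_i(Dv,z)=0\ \text{ on }\Gamma_i,\qquad v=e\ \text{ on }\cE_0 .
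\end{equation}
The functions $\cA,\mathcal C,G_i$ are smooth near $(0,0)$, and
\[
\cA(0,0)=A_0,\qquad G_i(0,0)=0,\qquad D_pG_i(0,0)=\bb_i^0,\quad\text{where } \bb_1^0=-\be_2,\ \ \bb^0_2=\mu .
\]
By Lemma \ref{polar}, each $\bb_i^0$ points strictly out of $\Pi$ on $\Gamma_i$.

If $v$ solves \eqref{fixed}, then $(\Omega,\vf^+)$ solves Problem \ref{prob}, since the entropy inequalities are strict for the background. Moreover, $Ds$ is a smooth function of $D\vf^--D\vf^+$ on $\cS$. Therefore
\begin{equation}\label{back}
\sn{\vf^+-\vf_0^+}_l+\sn{s-\sigma x_1}_l\le C(\sn v_l+\ve_l)\qquad\text{for }0<l<2 .
\end{equation}

\subsection{Iteration Scheme}
Let $\cL_0=A_0:D^2$. Given $v$ as above, set
\begin{equation}\label{rhs}
f[v]=(A_0-\cA(Dv,z)):D^2v+\mathcal C(Dv,z)\cdot z',\qquad g_i[v]=\bb_i^0\cdot Dv-G_i(Dv,z).
\end{equation}
We define $\mathcal Tv=e^\sharp+V$, where $V$ is given by the next theorem with $f=f[v]-\cL_0e^\sharp$ and $g_i=g_i[v]-\bb_i^0\cdot De^\sharp$. The fixed points of $\mathcal T$ solve \eqref{fixed}.

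\begin{thm}\label{linear}
Let the background be weak, and let $M_0=\|f\|_{0;-1}+\sum_i\|g_i\|_{1;0}<\infty$. Then the problem
\[
\cL_0V=f\ \text{ in }\Pi,\qquad \bb_i^0\cdot DV=g_i\ \text{ on }\Gamma_i
\]
has exactly one solution with $\|V\|_{2;1}<\infty$, and $\|V\|_{2;1}\le CM_0/\kappa$.
\end{thm}

\section{Linear Stability: Proof of Theorem \ref{linear}}

We call the operators $\cL=M:D^2+\bq\cdot D$ and $\cB_i=\bb_i\cdot D$ \emph{$\vartheta$-admissible} if
\[
|M-A_0|+y_1|\bq|\le\vartheta,\qquad|\bb_i-\bb_i^0|\le\vartheta,\qquad \|M\|_{0;0}+\|\bq\|_{0;-1}+\sum_i\|\bb_i\|_{1;0}\le C.
\]
This class is invariant under dilations. For small $\vartheta$, the interior and boundary Schauder estimates \cite[\S6.1 and \S6.7]{GT} apply on balls of radius $cy_1$. They give, for $0<l<2$,
\begin{equation}\label{schauder}
\|V\|_{2;l}\le C\Big(\sup y_1^{-l}|V|+\|\cL V\|_{0;l-2}+\sum_i\|\cB_iV\|_{1;l-1}\Big).
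\end{equation}

\begin{lem}\label{barrier}
Let $l>0$, $l\ne\lambda$, $l\omega<\frac\pi2$, and $\iota=\operatorname{sign}(\lambda-l)$. There is a function $h_l(y_1,y_2)$, smooth off $\cE_0$, homogeneous of degree $l$, and comparable to $y_1^l$, such that
\[
-\iota\,\cL h_l\ge c(l)y_1^{l-2}\ \text{ in }\Pi,\qquad \iota\,\cB_ih_l\ge c(l)y_1^{l-1}\ \text{ on }\Gamma_i
\]
for all $\vartheta$-admissible operators. Here $\vartheta,c(l)>0$ depend on $l$ and the background. For a weak background, $l=1$, and $\vartheta=0$, one can take $c(1)=c\kappa$, with $cy_1\le h_1\le Cy_1$.
\end{lem}
\begin{proof}
Let $(r,\theta)$ be the polar coordinates of $(y_1/m,y_2)$, so that $0<\theta<\omega$ in $\Pi$. Put
\[
h_l=r^l\cos((l+\tau)\theta+\tau),
\]
where $\tau$ is small and has the sign $\iota$. The vector $\bar\mu=(\mu_1/m,\mu_2)$ has polar angle $\frac\pi2-(\lambda-1)\omega$. Hence
\begin{gather*}
\cL_0h_l=-(A_0)_{22}\,\tau(2l+\tau)r^{-2}h_l,\qquad \bb_1^0\cdot Dh_l|_{\Gamma_1}=(l+\tau)r^{l-1}\sin\tau,\\
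\bb_2^0\cdot Dh_l|_{\Gamma_2}=|\bar\mu|\,r^{l-1}\big(l\sin((\lambda-l)\omega)+O(\tau)\big).
\end{gather*}
Since $|\lambda-l|\omega<\pi$, the inequalities hold for $\vartheta=0$. By homogeneity, they persist for small $\vartheta$. For the last assertion, note that $\lambda-1$ is comparable to $\kappa$, and take $\tau=c\kappa$.
\end{proof}

\begin{lem}\label{PL}
Let the background be weak and $\vartheta$ small. Let $V\in C^2(\overline\Pi\setminus\cE_0)\cap C(\overline\Pi)$ satisfy $\cL V\ge0$, $\cB_iV\le0$, and $V\le K y_1$ for some $K$. Then $V\le0$.
\end{lem}
\begin{proof}
Fix $l\in(1,\lambda)$. For small $\zeta>0$, the function $\Theta=h_l+h_1+\zeta|y|$ satisfies $\cL\Theta<0$ and $\cB_i\Theta>0$, since $|y|\ge y_1$. For every $\eta>0$, the function $V-\eta\Theta$ tends to $-\infty$ at infinity. Its maximum cannot be attained in $\Pi$ or on a face. It is therefore attained on $\cE_0$, and is nonpositive. Let $\eta\to0$.
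\end{proof}

Apply Lemma \ref{PL} to $\pm V$ minus a multiple of $h_l$, and then use \eqref{schauder}. For a weak background, $0<l<\min\{\lambda,2\}$, and $\vartheta$ small depending on $l$, this gives
\begin{equation}\label{apriori}
\|V\|_{2;l}\le C(l)\Big(\|\cL V\|_{0;l-2}+\sum_i\|\cB_iV\|_{1;l-1}\Big)\qquad\text{whenever }\|V\|_{2;1}<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{linear}]
Uniqueness follows from Lemma \ref{PL}. For existence, round off the corners of $\Pi\cap\{1/k<y_1<k,\ |y'|<k\}$ to obtain smooth bounded domains $O_k$. Choose smooth cutoffs $0\le\chi_k\le1$ on $\partial O_k$, supported in the relative interior of the parts lying in $\Gamma_1\cup\Gamma_2$. We arrange that, near any compact subset of $\overline\Pi\setminus\cE_0$, $O_k=\Pi$ and $\chi_k=1$ for large $k$. With $\nu_k$ the outer normal, consider
\[
\cL_0V_k=f\ \text{ in }O_k,\qquad
\big(\chi_k\bb_i^0+(1-\chi_k)\nu_k\big)\cdot DV_k+\Big(\frac1k+(1-\chi_k)\frac{|Dh_1|}{h_1}\Big)V_k=\chi_kg_i\ \text{ on }\partial O_k .
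\]
The boundary operator is strictly oblique and has a positive zero-order coefficient. By \cite[Theorem 6.31]{GT}, there is a solution $V_k\in C^{2,\alpha}(\overline{O_k})$. Applied to $h_1$, the boundary operator gives at least $c\kappa\chi_k$. The maximum principle then yields $|V_k|\le CM_0h_1/\kappa$. By the local Schauder estimates, a subsequence converges to a solution in $\Pi$, and \eqref{schauder} gives the bound.
\end{proof}

\section{Fixed Point of the Iteration Map: Proof of Theorem \ref{main}(i)--(ii)}

The proof has three steps.

\smallskip
1. \emph{Existence.} For small $\delta$, let
\[
\mathcal X=\{v\in C(\overline\Pi): v=e\text{ on }\cE_0,\ \sn v_1\le\delta\}.
\]
For $v\in\mathcal X$, we have $\|z\|_{1;0}+\|z'\|_{0;-1}\le C\ve$. By \eqref{rhs},
\[
\|f[v]\|_{0;-1}+\sum_i\|g_i[v]\|_{1;0}\le C(\ve+\delta^2).
\]
Theorem \ref{linear} gives $\sn{\mathcal Tv}_1\le C_1(\ve+\delta^2)/\kappa$. Take $\delta=2C_1\ve/\kappa$, with $C_1$ so large that $e^\sharp\in\mathcal X$. If $\ve\le c\kappa^2$, then $\delta$ is small and $\delta^2\le\ve$, so $\mathcal T$ maps $\mathcal X$ into itself.

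The set $\mathcal X$ is convex, and it is compact in $C^2_{\rm loc}(\overline\Pi\setminus\cE_0)$. If $v_j\to v$ in this topology, then $f[v_j]$ and $g_i[v_j]$ converge locally uniformly. By the uniqueness in Theorem \ref{linear}, every subsequential limit of $\mathcal Tv_j$ equals $\mathcal Tv$, so $\mathcal T$ is continuous. The Schauder--Tychonoff theorem provides a fixed point $v$, and \eqref{back} proves (i).

\smallskip
2. \emph{An approximate solution.} Let $l\ne1$ and $\ve_l<\infty$. In this step and the next, constants may depend on $l$ and the background. We construct $v_0$, equal to $e$ on $\cE_0$, such that
\begin{equation}\label{v0}
\sn{v_0}_1\le C\ve,\qquad \sn{v_0}_l+\sum_i\|G_i(Dv_0,z)\|_{1;l-1}\le C\ve_l ,
\end{equation}
where $z$ belongs to the fixed point $v$. If $l<1$, then $v_0=e^\sharp$ has these properties, because $\|z\|_{1;l-1}\le C\ve_l$ and $G_i(0,0)=0$.

Let $l>1$. Since $\|Dz\|_{0;l-2}\le C\ve_l$, the function $z$ extends to $\overline\Pi$ with $C^{0,l-1}$ seminorm at most $C\ve_l$. At $(0,0)$, the Jacobian determinant of $(G_1,G_2)$ with respect to $(p_1,p_2)$ is $\mu_1\ne0$. Hence the equations
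\[
G_i\big((p_1,p_2,De(y')),\,z(0,0,y')\big)=0,\qquad i=1,2,
\]
define functions $p_j(y')$ with $|p_j|\le C\ve$ and $[p_j]_{l-1}\le C\ve_l$. Set $v_0=e^\sharp+y_1p_1^\sharp+y_2p_2^\sharp$. The bounds on $\sn{v_0}_1$ and $\sn{v_0}_l$ follow by differentiating the mollifier. Also $Dv_0=(p_1,p_2,De)$ on $\cE_0$. Thus $G_i(Dv_0,z)$ vanishes on $\cE_0$, and its gradient has $\|\cdot\|_{0;l-2}$ norm at most $C\ve_l$. Integration from the edge gives \eqref{v0}.

\smallskip
3. \emph{The weighted estimate.} The difference $V=v-v_0$ has $\|V\|_{2;1}<\infty$ and solves
\[
\cA(Dv,z):D^2V=\mathcal C(Dv,z)\cdot z'-\cA(Dv,z):D^2v_0,\qquad \bb_i\cdot DV=-G_i(Dv_0,z),
\]
where $\bb_i=\int_0^1D_pG_i(Dv_0+tDV,z)\,{\rm d}t$. These operators are $C\ve$-admissible. By \eqref{apriori} and \eqref{v0}, $\sn v_l\le C\ve_l$. Now (ii) follows from \eqref{back}. \qed

\section{Uniqueness: Proof of Theorem \ref{main}(iii)}

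Let $(\tilde\Omega,\tf)$ be any solution of Problem \ref{prob}, with shock $\tilde\cS$. We call $\Psi$ a \emph{strict supersolution} if $|D\Psi|<c_*$ and
\begin{equation}\label{super}
A(D\Psi):D^2\Psi<0\ \text{ in }\tilde\Omega,\qquad D\Psi\cdot\bn<0\ \text{ on }\cW,\qquad H(D\vf^-,D\Psi)>0\ \text{ on }\tilde\cS .
\end{equation}
Strict subsolutions are defined by reversing the three inequalities in \eqref{super}. The next lemma uses only the ellipticity of the test function.

\begin{lem}\label{touch}
If $\Psi$ is a strict supersolution, then $\tf-\Psi$ has no local maximum in $\overline{\tilde\Omega}\setminus\cE$. If $\Psi$ is a strict subsolution, then $\tf-\Psi$ has no local minimum there.
\end{lem}
\begin{proof}
At an interior maximum, $D\tf=D\Psi$ and $D^2\tf\le D^2\Psi$, which contradicts \eqref{pde}. At a maximum on $\cW$, we have $D\Psi\cdot\bn\ge D\tf\cdot\bn=0$.

At an extremum on $\tilde\cS$, the vectors $D\vf^-$, $D\tf$, $D\Psi$ have a common tangential part $T$. Let $p^-,p^+,p$ be their components along $\nu$. Then $|p|<p^-$, because $D\Psi$ is subsonic and $D\vf^-$ is supersonic. The odd function $j(t)=t\rho(t^2+|T|^2)$ first increases and then decreases for $t>0$. The shock conditions say that $0<p^+<p^-$ and $j(p^+)=j(p^-)$. Hence
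\[
H(D\vf^-,D\Psi)=(j(p^-)-j(p))(p^--p)
\]
is nonpositive if $p\ge p^+$, and nonnegative if $p\le p^+$. The first case occurs at a maximum, and the second at a minimum. The remaining cases for a minimum are symmetric.
\end{proof}

Write $k=\kappa_I$. Until the end of the proof of (iii), constants may depend on a lower bound for $p_*-\max I$. We choose small constants $c_0,c_1,c_2,c_I$ in this order, and assume $\ve\le c_Ik^2$. Recall that $k\le\kappa\le C$.

Let $[t_-,t_+]$ be the closed $c_0k$-neighborhood of $I-u^+$. The function $F(u^++t)/t$ is Lipschitz. Hence, for small $c_0$ and $t\in[t_-,t_+]$, the states $U^++t\be_1$ are uniformly subsonic and
\begin{equation}\label{slope}
\int_0^1D_PH(U^-,U^++\zeta t\be_1)\cdot\be_1\,{\rm d}\zeta=\frac{F(u^++t)}t\ge\frac k2 .
\end{equation}
Define a regularized distance $Z_1$ by $x_1=Z_1+e^\sharp(Z_1,x')$, and put $Z_2=x_2-w$ and $Z=(Z_1,Z_2)$. On $\cG$,
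\[
|Z_1/d-1|+|DZ_i-\be_i|+d|D^2Z_i|\le C\ve .
\]
For $x^0\in\cE$, consider the barrier
\[
B=Z_1-k\big(c_1Z_2+c_1^2|Z|-c_1^3|x-x^0|\big).
\]
For uniformly elliptic $M$, we have $M:D^2|Z|\ge c/d$ and $|M:D^2|x-x^0||\le C/d$. Thus, for small $c_1$,
\begin{equation}\label{B}
\begin{gathered}
|DB-\be_1|\le Cc_1k,\qquad M:D^2B\le-c_1^3k/d,\qquad DB\cdot\bn\le-c_1k/2\ \text{ on }\cW,\\
(1-Cc_1k)d+c_1^3k|x-x^0|\le B\le C|x-x^0| .
\end{gathered}
\end{equation}

\begin{lem}\label{comp}
Suppose that $\tf$ satisfies \eqref{far}. Let $\Phi$ have the regularity required of $\tf$, and let $\phi=\Phi-\vf_0^+$ satisfy
\[
|D\phi|+d|D^2\phi|\le c_2k,\qquad |\phi(x)-\phi(\hat x)|\le c_2kd .
\]
Assume that, for some $0\le\eta\le c_2k^2$, the function $\vf^--\Phi$ is $\eta$-Lipschitz on $\cE$ and
\[
d\,|A(D\Phi):D^2\Phi|\le\eta\ \text{ in }\tilde\Omega,\qquad|D\Phi\cdot\bn|\le\eta\ \text{ on }\cW,\qquad|H(D\vf^-,D\Phi)|\le\eta\ \text{ on }\tilde\cS.
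\]
Then $|(\tf-\Phi)(x)-(\tf-\Phi)(\hat x)|\le C\eta\,d(x)/k$ in $\tilde\Omega$.
\end{lem}
\begin{proof}
We may assume $\eta>0$. Put $t_1=4\eta/(c_1^3k)$. For small $c_2$, we have $t_1\le c_0k\le t_+$.

\smallskip
1. Let $t\in[t_1,t_+]$ and $\Psi=\Phi+tB$. Then $D\Psi=U^++t\be_1+O(c_1k)$ is uniformly subsonic. By \eqref{slope} and \eqref{B},
\begin{align*}
d\,A(D\Psi):D^2\Psi&\le\eta+Ctc_2k-tc_1^3k&&\text{in }\tilde\Omega,\\
D\Psi\cdot\bn&\le\eta-tc_1k/2&&\text{on }\cW,\\
H(D\vf^-,D\Psi)&\ge-\eta+t(k/2-Cc_1k)&&\text{on }\tilde\cS .
\end{align*}
Thus $\Psi$ satisfies \eqref{super} with a margin of at least $t_1c_1^3k/2$, divided by $d$ in the interior inequality.

\smallskip
2. Given $R>0$ and $\zeta>0$, choose a smooth $\tau:\R\to[t_1,t_+]$ with $|\tau'|+|\tau''|\le\zeta$, equal to $t_1$ on $(-\infty,\log R]$ and to $t_+$ near $+\infty$. Let
\[
\Psi=\Phi+\tau(\log|x-x^0|)\,B .
\]
Since $d\le2|x-x^0|$, the terms containing $\tau'$ or $\tau''$ contribute $O(\zeta)$ to $D\Psi$ and $O(\zeta/d)$ to $D^2\Psi$. For small $\zeta$, Step 1 shows that $\Psi$ is a strict supersolution.

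\smallskip
3. Let $V=\tf-\Phi-(\tf-\Phi)(x^0)$. On $\cE$, we have $\tf=\vf^-$, so $V\le\eta|x-x^0|\le t_1B$. At infinity, \eqref{far} and \eqref{B} give
\begin{align*}
V&\le(t_+-c_0k+c_2k)d+2\eta|x-x^0|+o(|x|),\\
t_+B&\ge(t_+-Cc_1k)d+c_0c_1^3k^2|x-x^0| .
\end{align*}
Hence $V-\tau B\to-\infty$ at infinity, and it attains its maximum. By Lemma \ref{touch}, the maximum is attained on $\cE$, so $V\le\tau B$. Letting $R\to\infty$ gives $V\le t_1B$.

The same argument with $t\in[t_-,-t_1]$ produces strict subsolutions and gives $V\ge-t_1B$. Finally, take $x^0=\hat x$, so that $B(x)\le Cd(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
Let $(\Omega,\vf^+)$ be the solution in (i), and let $u=\vf^+-\vf_0^+$. By \eqref{est1}, $\ve+\sn u_1+\sn{s-\sigma x_1}_1\le\delta:=C\ve/k$. Define
\[
\theta=\sup_{x\in\tilde\cS}\frac{|x_2-s(x_1,x')|}{d(x)} .
\]

1. \emph{The two shocks are close.} Apply Lemma \ref{comp} with $\Phi=\vf_0^+$ and $\eta=C\ve$. Since $\tf=\vf^-$ on $\tilde\cS\cup\cE$, we obtain $|ad-b(x_2-\hat x_2)|\le C\ve d/k$ on $\tilde\cS$. Hence $\theta\le C\delta$. Moving in the direction $\be_2$ from any point of $\tilde\Omega$, one meets $\tilde\cS$. Therefore $x_2\le s+\theta d$ in $\tilde\Omega$.

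\smallskip
2. \emph{Transplanting $\vf^+$ to $\tilde\Omega$.} Let $0\le\chi\le1$ be smooth, equal to $0$ on $(-\infty,\sigma/3]$ and to $1$ on $[2\sigma/3,\infty)$. Set
\[
T(x)=x-2\theta Z_1\chi(Z_2/Z_1)\,\be_2,\qquad \Phi=\vf_0^++u\circ T .
\]
By Step 1, $T$ maps $\overline{\tilde\Omega}$ into $\overline\Omega$. It preserves $d$, is the identity on $\cE$ and near $\cW$, and satisfies $|DT-I|+d|D^2T|\le C\theta$. Consequently,
\[
|D\Phi-D\vf^+\circ T|+d\,|D^2\Phi-D^2\vf^+\circ T|\le C\delta\theta .
\]
Thus $d|A(D\Phi):D^2\Phi|\le C\delta\theta$ in $\tilde\Omega$, $D\Phi\cdot\bn=0$ on $\cW$, and $\Phi=\vf^-$ on $\cE$.

For $x\in\tilde\cS$, both $x$ and $T(x)$ lie within $C\theta d$ of the point $\bar x=(x_1,s(x_1,x'),x')\in\cS$. The bounds on $D^2\vf^-$ and $D^2u$, and the shock condition at $\bar x$, give $|H(D\vf^-,D\Phi)|\le C\delta\theta$ at $x$. Lemma \ref{comp} now applies with $\eta=C\delta\theta$ and yields
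\begin{equation}\label{close}
|\tf-\Phi|\le C\delta\theta\,d/k\qquad\text{in }\tilde\Omega.
\end{equation}

3. \emph{Conclusion.} For $x\in\tilde\cS$, we have $\tf(x)=\vf^-(x)$ and $\vf^-(\bar x)=\vf^+(\bar x)$. Hence
\[
(\tf-\Phi)(x)=-b(x_2-s)+O(\delta\theta d).
\]
With \eqref{close}, this gives $\theta\le C\ve\theta/k^2\le\theta/2$. So $\theta=0$, $\tilde\Omega=\Omega$, and $\tf=\vf^+$ by \eqref{close}.

For the last assertion, take $I=[u^+-c\kappa,u^++c\kappa]$, for which $\kappa_I\ge\kappa/2$. A $c'\kappa$-close solution satisfies $|\tf(x)-\tf(\hat x)-u^+d|\le Cc'\kappa d$, and hence \eqref{far} if $c'$ is small. It remains to decrease the constant in (i) accordingly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\Lambda=3\sigma/2$. In \cite{CCX}, $\vf^-$ is given only in the sector $\{\sigma d/2<x_2-\hat x_2<2\sigma d\}$. Let $J$ be a Whitney extension of the $1$-jet of $\vf^--\vf_0^-$ along $\cE$, cut off at unit distance from $\cE$. Using a cutoff in $Z_2/Z_1$, we glue $\vf^--\vf_0^-$ to $J$ at an angular distance from the shock. This extends $\vf^-$ to $\cG$ with norm at most $CN_0$.

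For bounded $e$, the norm $\|f\|^{(-1-\alpha)}_{2,\alpha;(-\beta)}$ of \cite{CCX} is equivalent to $\sup_{d=0}|f|+\sn f_\beta+\sn f_1+\sn f_{1+\alpha}$. Thus $\ve_\beta+\ve_1+\ve_{1+\alpha}\le CN_0$. On the edge, $\vf^+=\vf^-$ and $s=w$. The estimate therefore follows from Theorem \ref{main}(ii) with $l=\beta,1,1+\alpha$; solving $x_2=s$ for $x_1$ preserves the bounds. Uniqueness follows from Theorem \ref{main}(iii).

Finally, suppose that the perturbation tends to zero as $x_3\to\infty$, or as $x_3\to-\infty$. Every limit of the corresponding translates of the solution is a $CN_0$-close solution of the unperturbed problem, and so equals the background. This gives the convergence asserted in \cite{CCX}.
\end{proof}

\section{Instability and Optimality: Proofs of Theorems \ref{inst} and \ref{opt}}

\begin{proof}[Proof of Theorem \ref{inst}{\rm(i)}]
Constants may depend on the background. We argue in three steps.

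\smallskip
1. \emph{Reduction to $\Pi$.} Let $\psi=\vf_0^--\vf^+$. Then $|D\psi-N|\le\delta$, and $\psi=0$ on $\cS$. Every line parallel to $\be_1$ in $\{x_2\geq 0\}$ meets $\overline\Omega$ in a half-line, along which $\psi$ increases from $0$ to $\infty$. Hence $y=((\psi+bx_2)/a,x_2,x')$ maps $\overline\Omega$ bijectively onto $\overline\Pi$. Its inverse has the form \eqref{hodo}, where $v\in C^{2,\alpha}_{\rm loc}(\overline\Pi\setminus\cE_0)$, $|Dv|\le C\delta$, and $v$ solves \eqref{fixed} with $z=0$ and $z'=0$.

We claim that $\sn v_1\le C\delta$. Consider a ball of radius at most $cy_1$ centered at $y\in\overline\Pi$, and rescale it to the unit ball $B_1$. Apply the Schauder estimate to $\cL_0v=f[v]$, $\bb_i^0\cdot Dv=g_i[v]$. By the interpolation inequality $[Dv]_{C^\alpha}\|D^2v\|_{C^0}\le C\|Dv\|_{C^0}\|Dv\|_{C^{1,\alpha}}$, we get
\[
\|Dv\|_{C^{1,\alpha}(B_{1/2}\cap\Pi)}\le C\delta+C\delta\|Dv\|_{C^{1,\alpha}(B_1\cap\Pi)} .
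\]
This holds on all such balls. For small $\delta$, the last term is absorbed by the usual argument with interior weighted norms \cite[\S6.1]{GT}, which proves the claim.

\smallskip
2. \emph{Differences along the edge.} For $h\in\{0\}^2\times\R^{n-2}$, the function $V=v(\cdot+h)-v$ is bounded and Lipschitz. Subtracting the two systems and using Step 1, we find that $\cL V=0$ and $\cB_iV=0$ for $C\delta$-admissible operators. It suffices to show that $V$ is constant, since then $e(\cdot+h')-e$ is constant for every $h'$, and $e$ is affine.

Suppose not, and normalize $\inf V=0$ and $\sup V=1$. After replacing $V$ by $1-V$ if necessary, $V(R_j\be_1)\ge\frac12$ for some $R_j\to\infty$. By the Schauder estimates, a subsequence of $V_j=V(R_j\,\cdot)$ converges in $C^2_{\rm loc}(\overline\Pi\setminus\cE_0)$ to a nonnegative solution of a homogeneous admissible problem. The limit is nonzero. By the strong maximum principle and Hopf's lemma, it is positive on $\overline\Pi\setminus\cE_0$.

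\smallskip
3. \emph{Positivity reaches the edge.} Since $\lambda<1$, we may fix $l\in(\max\{\lambda,0\},1)$. On $O=\Pi\cap\{y_1<\varrho,\ |y'|<1\}$, let
\[
Y=h_l+\varrho^l(1-K|y'|^2),\qquad K=1+\sup h_l/y_1^l .
\]
For small $\delta$ and $\varrho$, Lemma \ref{barrier} gives
\[
\cL Y\ge cy_1^{l-2}-C\varrho^l/y_1>0,\qquad \cB_iY\le-cy_1^{l-1}+C\varrho^l<0
\]
for all $C\delta$-admissible operators. Moreover, $Y\le0$ where $|y'|=1$. By Step 2, there is $\zeta>0$ such that $V_j\ge\zeta Y$ on $\partial O\cap\{y_1=\varrho\}$ for all large $j$.

The minimum of $V_j-\zeta Y$ over $\overline O$ is not attained at a point of the edge, because $V_j$ is Lipschitz while $h_l\ge cy_1^l$ with $l<1$. By the differential inequalities, it is therefore attained where $y_1=\varrho$ or $|y'|=1$. Hence $V_j\ge\zeta Y$ in $O$. It follows that
\[
V\ge\zeta\varrho^l/2\qquad\text{on }\ \Pi\cap\{y_1<\varrho R_j,\ |y'|^2<R_j^2/(2K)\}.
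\]
These sets exhaust $\Pi$, which contradicts $\inf V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inst}{\rm(ii)}]
Suppose that a $\delta_0$-close solution exists. Since $\vf^+=\vf_0^+$ on $\cE$, we have $|\vf^+-\vf_0^+|\le C\delta_0x_1$ in $\Omega\cap B_1$. Let
\[
P(t)=U^++t\be_1+\eta(u^++t)\be_2 ,
\]
so that $P(t)\cdot\bn=0$ on $\cW\cap B_1$. By Lemma \ref{polar}, there is $t_0>0$, depending only on $\cK$, such that for $|t|\le t_0$ and small $\eta_0$ the state $P(t)$ is uniformly subsonic and
\[
H(U^-,P(t))\ge\mu_1t+ct^2+c\eta\ge c\eta-C\mu_1^2>0 .
\]
Put $r=|(x_1,x_2)|$ and
\[
\Psi=P(t)\cdot x-\zeta\big(x_2+c_1r-c_1^2|x|\big).
\]
For $c_1$ small and then $\zeta>0$ small, $\Psi$ satisfies \eqref{super} in $B_1$, with margins uniform in $|t|\le t_0$. As in Step 2 of Lemma \ref{comp}, it still does so when $t$ is replaced by a sufficiently slowly varying function of $\log|x|$. We take this function equal to $t_0$ near $|x|=1$ and to $-t_0$ near $x=0$.

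On $\cE$, we have $\Psi\ge\vf^+$. The same holds on $\overline\Omega\cap\partial B_1$, where $\Psi-\vf_0^+\ge(t_0-C\zeta)x_1$, provided that $\delta_0$ is small compared with $t_0$. By Lemma \ref{touch}, $\vf^+\le\Psi$ in $\Omega\cap B_1$. Near the origin in the plane $x'=0$, this gives
\[
-C\delta_0x_1\le\vf^+-\vf_0^+\le(-t_0+C\eta_0+C\zeta)x_1 ,
\]
which is false for small $\delta_0$, $\eta_0$, and $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}{\rm(i)}]
Here $z=0$ and $z'=0$, so the fixed point $v$ satisfies $\cL v=0$ and $\cB_iv=0$ with
\[
M=\cA(Dv,0),\qquad\bq=0,\qquad\bb_i=\int_0^1D_pG_i(tDv,0)\,{\rm d}t .
\]
Since $e\ge0$, Lemma \ref{PL} gives $v\ge0$. Since $e\not\equiv0$, the strong maximum principle and Hopf's lemma give $v>0$ off $\cE_0$.

Suppose that $D\vf^+$ is $C^{0,l-1}$ near the origin. Then so is $Dv$. We have $De(0)=0$ and $G_i(Dv(0),0)=0$. As $Dv$ is small and $\mu_1\ne0$, this forces $Dv(0)=0$. Hence $v=O(|y|^l)$, and the coefficients tend to the constant ones at the origin.

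Choose $l'\in(\lambda,l)$ with $l'\omega<\frac\pi2$, and set $Y=h_{l'}-\zeta|y|^{l'-1}h_1$. In a small ball $B_\varrho$, Lemma \ref{barrier} applies to both $h_1$ and $h_{l'}$. Since $l'<2$,
\[
\cL(|y|^{l'-1}h_1)\le Cy_1^{l'-2},\qquad\cB_i(|y|^{l'-1}h_1)\ge-Cy_1^{l'-1}.
\]
Thus $\cL Y>0$ and $\cB_iY<0$ for small $\zeta$. Also $Y=0$ on $\cE_0$, and $Y\le0$ on $\partial B_\varrho$ near $\cE_0$, because $l'>1$. The maximum principle gives $v\ge cY$ in $\Pi\cap B_\varrho$ for some $c>0$. In particular, $v(t\be_1)\ge ct^{l'}$ for small $t>0$, which contradicts $v=O(|y|^l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}{\rm(ii)}]
Choose $\delta$ so small that all states with $|P-U^+|\le\delta$ are uniformly subsonic and have $P_1\ge u^+/2$. Let $g$ be smooth, with $0\le g'\le1$, $g(t)=0$ for $t\le-1$, and $g(t)=t$ for $t\ge1$. Let $\chi\in C_c^\infty(\cD)$ equal $1$ near $(1,0)$. For small $\eta>0$, set
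\[
w_j=\eta\,\chi\,j^{-2}g\big(j^2(x_1-1)\big),\qquad\text{so that }|Dw_j|\le C\eta .
\]
Suppose that every $w_j$ admits a $\delta$-close solution $\vf_j$. We derive a contradiction in two steps.

\smallskip
1. Up to additive constants, the functions $j\vf_j(\be_1+x/j)$ are uniformly Lipschitz. By interior estimates, a subsequence converges with its gradients, locally uniformly in the dihedral domain $K=\{x_2>\eta\max\{x_1,0\}\}$. The limit $\vf$ satisfies $|D\vf-U^+|\le\delta$ and
\[
\int_K\rho(|D\vf|^2)D\vf\cdot D\xi\,{\rm d}x=0\qquad\text{for all }\xi\in C_c^\infty(\R^n).
\]
For $h$ parallel to the $x'$-directions, $\vf(\cdot+h)-\vf$ is a bounded weak solution of a uniformly elliptic conormal problem in $K$. Flatten $\partial K$ by a bi-Lipschitz map and reflect evenly. The De Giorgi--Moser estimate \cite[Theorem 8.22]{GT}, on balls of growing radius, shows that this difference is constant. Hence $\vf$ is the sum of a function $\bar\vf(x_1,x_2)$ and a linear function of $x'$.

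\smallskip
2. Even reflection across the two sides shows that $\bar\vf$ is smooth up to them, with $|D^2\bar\vf|\le C/r$, where $r=|(x_1,x_2)|$. Uniform ellipticity in the plane gives $|D^2\bar\vf|^2\le-C\det D^2\bar\vf$. By Stokes' theorem, the integral of $2\det D^2\bar\vf$ over the part of the sector with $r_1<r<r_2$ equals
\[
\oint\bar\vf_{x_1}\,{\rm d}\bar\vf_{x_2}-\bar\vf_{x_2}\,{\rm d}\bar\vf_{x_1}.
\]
The sides contribute nothing, since $D\bar\vf$ has a constant direction on each of them. The arcs contribute at most $C$. Thus $D^2\bar\vf$ is square integrable over the sector.

On the other hand, along each arc of radius $r$ the vector $D\bar\vf$ turns by $\arctan\eta$, and its length is at least $u^+/2$. By the Cauchy--Schwarz inequality, the integral of $|D^2\bar\vf|^2$ over this arc is at least $c\eta^2/r$. This is not integrable in $r$, a contradiction.
\end{proof}

\end{document}
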